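# Benchmarking Variational Quantum Algorithms against the Best Use of an Evaluation Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwägerl et al. numerically compared a variational quantum eigensolver (VQE) with sampling and a greedy algorithm for Max-Cut on small random weighted 3-regular graphs, at equal numbers of objective evaluations. We solve the large-size version of this benchmark up to a constant factor, for all algorithms. Let $n$ be the number of nodes and $\sigma$ the standard deviation of a random cut. With $1\ll T\ll n$ evaluations, the best algorithm exceeds a random cut by between $(1-o(1))\sigma\sqrt T$ and $(4+o(1))\sigma\sqrt T$. The lower value is reached by an efficient classical algorithm. For a VQE that reports a mean or a finite-precision cost, an entire iteration is worth only a bounded number of classical evaluations, whatever the problem-agnostic circuit and the optimizer. With the cost function and shot number of Schwägerl et al., the VQE is strictly worse than the classical algorithm in this regime, even in exact arithmetic. We also raise the randomized cut-query lower bound for approximate weighted Max-Cut from $\Omega(n/\log n)$ to $\Omega(n)$.

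## I. Introduction

Heuristics for combinatorial optimization are often compared by the solution quality they reach within a fixed number of objective evaluations. This measure suits the VQE [1], which learns about an instance only by evaluating the bit strings that it samples.

Schwägerl et al. [2] applied it to Max-Cut with up to 61 variables. Their shallow VQE beat sampling from about 30 variables on. Its lead over a greedy algorithm shrank with size, while the number of iterations needed to overtake that algorithm grew. These findings concern one circuit, one optimizer and two baselines. They leave open what happens at large sizes, whether another circuit or optimizer would change the outcome, and how far the baselines are from optimal.

This study addresses the three questions with proofs. The main difficulty is that an exact cost value is a real number, so its information content cannot be bounded by counting bits. We show that $T$ adaptive exact evaluations nevertheless act like $O(T)$ bits, and we give a classical algorithm that matches this limit.

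Section II defines the problem and the metric, Sec. III the algorithms, and Sec. IV reviews earlier work. Section V contains the results and their proofs. Section VI discusses their scope.

## II. Combinatorial optimization

### A. Max-Cut

Consider a graph with $n$ nodes, edge weights $w_{uv}$ and total weight $W$. For $s\in\{\pm1\}^n$,

$$\mathrm{cut}(s)=\frac W2+\Phi(s),\qquad \Phi(s)=-\frac12\sum_{uv\in E}w_{uv}s_us_v .$$

A uniformly random cut has mean $W/2$ and variance $\sigma_G^2=\frac14\sum_{uv\in E}w_{uv}^2$. One spin can be fixed by symmetry, which leaves $N=n-1$ qubits.

The ensemble $\mathcal G(n,d)$ consists of a uniformly random simple $d$-regular graph, connected if $d\ge3$, with independent weights uniform on $(0,1]$. It has $m=dn/2$ edges, and we put

$$\sigma^2=\mathbb E\,\sigma_G^2=m/12 .$$

The benchmark of Ref. [2] is $d=3$, where $\sigma=\sqrt{n/8}$. We omit its rescaling of the objective by a Goemans–Williamson cut value, which needs access to the instance outside the budget.

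### B. Performance metrics

We call $\Phi(s)$ the *gain*. Divided by the optimal cut value, which is $\Theta(n)$, it is the amount by which the approximation ratio exceeds that of an average random cut.

A *linear query* is a real function $a$ on node pairs, answered exactly by $\sum_{uv\in E}a(uv)w_{uv}$. Cut values and their averages are linear queries.

A *$(T,K)$-algorithm* first receives one of at most $e^K$ advice strings, which may depend arbitrarily on the instance and on its random seed. It then makes at most $T$ adaptive linear queries and outputs an assignment. Its computation is unrestricted, and all its rules are Borel measurable.

## III. Algorithms

### A. Variational quantum eigensolver

Each of $N_{\rm iter}$ iterations samples $N_{\rm shots}$ strings from a parametrized circuit, evaluates them, and passes one cost value to the optimizer. The output is the best of the $N_{\rm evals}=N_{\rm iter}N_{\rm shots}$ strings.

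The cost may be the sample mean or the conditional value at risk (CVaR) [3], which is the mean of the best fraction $\gamma$ of the values. Reference [2] uses $\gamma=0.1$ and $N_{\rm shots}=1000$.

We allow any circuit family that does not depend on the instance, of any depth. We also allow any optimizer, even one that sees the sampled strings and knows the ensemble.

### B. Sampling and the greedy algorithm

Sampling returns the best of $N_{\rm evals}$ random strings. The greedy algorithm of Ref. [2] evaluates all $N$ single flips and takes the best. At a local optimum it restarts from a distribution that does not depend on the instance.

### C. Pooled gradient algorithm

The new algorithm keeps a vector $\mu\in[-1,1]^n$ and always spends its evaluations on the least decided nodes.

**Algorithm 1.** The inputs are a budget $T$, an accuracy $\varepsilon$, and a noise level $\kappa\in[\varepsilon\sigma_G,2\varepsilon\sigma_G]$. Set $L=\lceil1/\varepsilon\rceil$, $R=\lfloor(T-1)/L\rfloor$, $k=\lfloor\varepsilon n\rfloor$, and

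$$\rho_r=(1-\varepsilon)(r/R)^{1/4},\qquad \eta_r^2=\frac nk\,(\rho_r^2-\rho_{r-1}^2).$$

Start from $\mu=0$. For $r=1,\dots,R$:

1. Let the pool $P$ consist of the $k$ nodes with smallest $|\mu_v|$, with ties broken uniformly at random. Put $x_v=0$ on $P$ and $x_v=\operatorname{sign}\mu_v$ off $P$, using a fair coin if $\mu_v=0$.
2. For $\ell=1,\dots,L$, let $s^\ell$ equal $x$ off $P$ and be uniformly random on $P$. Record $y_\ell=\mathrm{cut}(s^\ell)+\kappa z_\ell$, with independent standard Gaussians $z_\ell$.
3. Let $g=\Pi y/|\Pi y|$, where $\Pi$ subtracts the mean of the $L$ entries. Put $\nu_v=\eta_r\sum_\ell g_\ell s_v^\ell$ on $P$ and $\nu_v=0$ off $P$.
4. If $|\mu_v|+\eta_r\sqrt L\le1$ for all $v\in P$, replace $\mu$ by $\mu+\nu$. Otherwise skip the update.

Finally, draw independent spins with means $\mu_v$, and evaluate and output this assignment.

The algorithm uses at most $T$ evaluations and $O(nT)$ further operations. It needs $\sigma_G$ only to within a factor of two.

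## IV. Related work

Scriva et al. [4] and Bärligea et al. [5] study numerically how noise limits variational optimization. Rohe et al. [6] find numerically that problem-agnostic entanglement does not help for Max-Cut. Harrow and Napp [7] prove ansatz-independent lower bounds in a black-box model with noisy measurements. Dolzhkov et al. [8] show that a single exact cost value can identify an instance from a finite family, so exact feedback needs separate treatment.

The closest rigorous result is due to Plevrakis, Ragavan and Weinberg [9]. For $1/2<c<1$, they show that a randomized algorithm needs $\Omega(n/\log n)$ cut queries to find a $c$-approximate cut, and that $\tilde O(n)$ suffice. Bshouty and Mazzawi [10] reconstruct a weighted graph with $O(m\log n/\log m)$ additive queries. After $n$ singleton cuts, each such query costs one cut query. Hence $O(n)$ evaluations determine a 3-regular instance.

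Several of our tools are borrowed. Bounding a selection gain by information is standard [11]. Our upper bound combines the idea of sample compression [12], volume sampling with its Cauchy–Binet identities [13], and Ball's slicing theorem [14]. Algorithm 1 uses simultaneous random perturbations [15] to update a product distribution [16]. Building a solution from martingale-like increments follows Lovett and Meka [17] and Montanari [18].

## V. Analytical results

### A. Performance on average

For $0<p\le1/2$, define $c_p=\ln(\sqrt{2\pi e}/p^2)+4p$.

**Theorem 1 (limit on all algorithms).** Fix $d\ge1$ and let $n$ be large. On $\mathcal G(n,d)$, for all $T$, $K$ and $\theta\ge0$, the output of a $(T,K)$-algorithm satisfies

$$(1-p)\Phi\le\sigma\sqrt{2c_pT+2(1+2p)(K+\theta)}+\frac{T+1}2+3\sigma \tag{1}$$

except with probability $C_de^{-\theta}$, where $C_d$ depends only on $d$. Consequently

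$$\mathbb E\Phi\le\frac{\sigma}{1-p}\sqrt{2c_pT+2(1+2p)K}+T+O(\sigma). \tag{2}$$

For $T=0$ one has $\mathbb E\Phi\le\sigma\sqrt{2K}+O(\sigma)$.

**Theorem 2 (classical guarantee).** For every $\Delta$ and $0<\varepsilon<1/144$ there is a $\delta>0$ with the following property. On every graph with maximum degree at most $\Delta$ and $|w_{uv}|\le w_{\max}$, and for $1/\delta\le T\le\delta\sigma_G^2/w_{\max}^2$, Algorithm 1 achieves

$$\mathbb E\Phi\ge(1-12\sqrt\varepsilon)\,\sigma_G\sqrt T .$$

On $\mathcal G(n,3)$, Hoeffding's inequality gives $\sigma_G=(1+o(1))\sigma$ outside an event of probability $o(1/n)$. We may therefore take $\kappa=3\varepsilon\sigma/2$. For $p=1/8$, the coefficient of $\sigma\sqrt T$ in (2) is below $4$. Thus, for $T\to\infty$ with $T=o(n)$, the optimal expected gain $\Gamma(n,T)$ with $T$ evaluations obeys

$$(1-o(1))\,\sigma\sqrt T\le\Gamma(n,T)\le(4+o(1))\,\sigma\sqrt T .$$

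**Theorem 3 (limit on the VQE).** On $\mathcal G(n,3)$, every VQE of Sec. III A obeys the following bounds on its expected gain, up to an additive $O(\sigma)$.

(a) With the exact sample mean as cost, the gain is at most $\sigma\big(4\sqrt{N_{\rm iter}}+2\sqrt{\ln N_{\rm evals}}\big)+N_{\rm iter}$.

(b) With the exact CVaR, $\gamma=0.1$ and $N_{\rm shots}=1000$, it is at most $27\sigma\sqrt{N_{\rm iter}}+N_{\rm iter}$.

(c) With any cost function reported with $b$ bits, it is at most $\sigma\sqrt{2bN_{\rm iter}\ln2+2\ln N_{\rm evals}}$.

*Proof.* Measurement outcomes can be generated from the circuit parameters and a random seed that is independent of the instance. In each case the advice includes the index of the best shot, which costs $\ln N_{\rm evals}$.

For (a), each cost value is one linear query. Apply (2) with $p=1/8$.

For (b), let the advice also specify the best 100 shots of each iteration. Each cost value is then one linear query. Since $\ln\binom{1000}{100}<325.1$, we have $K\le326N_{\rm iter}+O(1)$. With $p=1/50$ we get $c_p<9.33$, and the coefficient in (2) is below $\sqrt{18.66+678.08}/0.98<27$.

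For (c), put all cost values into the advice and take $T=0$. ∎

Sampling is a $(0,\ln N_{\rm evals})$-algorithm, so its gain is at most $\sigma\sqrt{2\ln N_{\rm evals}}+O(\sigma)$. The same bound holds for the best starting point of the greedy algorithm. Each greedy step costs $N$ evaluations and gains at most $3$, so the steps add at most $3N_{\rm evals}/N+3$.

The table collects these bounds at equal $N_{\rm evals}$, for $N_{\rm shots}=1000$ and $N_{\rm iter}\to\infty$ with $N_{\rm iter}=o(n)$.

| Algorithm | Asymptotic gain in units of $\sigma\sqrt{N_{\rm iter}}$ |
|---|---|
| Sampling, greedy algorithm | $0$ |
| Any VQE, exact mean | $\le4$ |
| Any VQE, 64-bit cost | $\le9.5$ |
| Any VQE, exact CVaR with $\gamma=0.1$ | $\le27$ |
| Algorithm 1, small $\varepsilon$ | $\ge31.6$ |

The order $\sigma\sqrt{N_{\rm iter}}$ is attainable by a VQE. The circuit of Ref. [2] can prepare any basis state, so a suitable optimizer can run Algorithm 1 at one evaluation per iteration.

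The next statement covers all budgets.

**Corollary 4.** Let $T_*=N_{\rm iter}+\ln N_{\rm evals}$ in case (a) and $T_*=bN_{\rm iter}+\ln N_{\rm evals}$ in case (c). On $\mathcal G(n,3)$ with $n$ large, a classical algorithm with $O(T_*)$ evaluations has at least the expected gain of the VQE.

*Proof.* If $T_*\le c\,n$ for a small constant $c$, Theorem 3 bounds the gain by $O(\sigma\sqrt{T_*})$. Theorem 2 matches this with $O(T_*)$ evaluations. Otherwise, reconstruct the instance with $O(n)=O(T_*)$ evaluations [10] and solve it exactly. Only this second case may take superpolynomial time. ∎

**Corollary 5.** Fix $\varepsilon>0$. A randomized algorithm that finds a $(1/2+\varepsilon)$-approximate maximum cut of every weighted graph with constant probability needs $\Omega(\varepsilon^2n)$ cut queries. The same holds for arbitrary linear queries.

*Proof.* On $\mathcal G(n,1)$ the optimum is $W$, and $W\ge m/3$ with probability $1-o(1)$. Success then requires $\Phi\ge\varepsilon m/3$. Equation (1), with $K=0$ and constant $\theta$, gives $\varepsilon m=O(\sqrt{mT}+T+\sqrt m)$. ∎

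### B. Proof of the limit on all algorithms

We use the configuration model. The $dn$ half-edges are matched uniformly, and the edges are labelled $1,\dots,m$ in random order. Edge $i$ has position $e_i$ and weight $w_i$.

Conditioning on a simple graph, connected if $d\ge3$, gives $\mathcal G(n,d)$. This event has probability bounded below for fixed $d$ [19]. It therefore suffices to prove (1) in the configuration model with failure probability $13e^{-\theta}$.

**Lemma 6.** Give fixed signs to $2m'\le2m$ half-edges, match them uniformly, and attach independent uniform weights. Then $\Pr[\Phi\ge\frac12+u\sigma]\le e^{-u^2/2}$ for all $u\ge0$.

*Proof.* Let $\lambda\ge0$. Averaging $e^{\lambda\Phi}$ over the weight of an edge with end signs $s,s'$ gives the factor $A(1-\beta ss')$, where

$$A=\frac{\sinh(\lambda/2)}{\lambda/2}\le e^{\lambda^2/24},\qquad\beta=\tanh(\lambda/4).$$

Let $Z_1,Z_2$ be independent standard Gaussians. By Wick's formula, the sum of $\prod(1-\beta ss')$ over all matchings equals $\mathbb E\prod_h(Z_1+i\sqrt\beta\,s_hZ_2)$, where $h$ runs over the half-edges. Its modulus is at most $\mathbb E(Z_1^2+\beta Z_2^2)^{m'}$. Dividing by the number $(2m'-1)!!$ of matchings gives

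$$\sum_{j=0}^{m'}\beta^j\binom{m'}{j}^2\Big/\binom{2m'}{2j}\le\frac1{1-\beta}\le e^{\lambda/2}.$$

Hence $\mathbb Ee^{\lambda\Phi}\le e^{\lambda/2+\lambda^2\sigma^2/2}$, and Chernoff's bound finishes the proof. ∎

A union bound over the advice now proves the statement for $T=0$.

Ball's theorem [14] says that a central section of the unit cube of codimension $j$ has volume at most $2^{j/2}$. By Brunn's theorem, parallel sections are no larger.

**Lemma 7.** Let $w$ be uniform on a unit cube $[0,1]^M$. A procedure observes at most $T$ numbers $y_t=\langle q_t,w\rangle+\chi_t$ with orthonormal $q_t$. The vector $q_t$, the offset $\chi_t$ and the decision to stop are functions of the earlier observations.

(i) On the event that it stops after $j$ steps, $y$ has a density on $\mathbb R^j$ bounded by $2^{j/2}$.

(ii) If $\chi_t=-\frac12\langle q_t,\mathbf 1\rangle$ for all $t$, then $\mathbb Ee^{|y|^2}\le5e^{2T}$.

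*Proof.* Continue the procedure until the $q_t$ form a basis. The map from $w$ to the full observation vector preserves Lebesgue measure, by Fubini's theorem and induction on $M$. The density at $y\in\mathbb R^j$ is therefore the volume of the section $\{w:\langle q_t,w\rangle=y_t-\chi_t,\ t\le j\}$, with $q_t$ and $\chi_t$ fixed by $y$. This proves (i).

For (ii), fix a matrix $Q$ with $j$ orthonormal rows, and let $\psi$ be the density of $Y=Q(w-\frac12\mathbf 1)$. It is even, log-concave and at most $2^{j/2}$. Also, $\Pr[\langle Y,e\rangle\ge r]\le e^{-6r^2}$ for unit vectors $e$, because $\mathbb Ee^{\lambda(w_i-1/2)}\le e^{\lambda^2/24}$.

Integrate $\psi(\frac{y+z}2)\ge\sqrt{\psi(y)\psi(z)}$ over the half-space $\langle z,y\rangle\ge0$. This gives

$$2^je^{-3|y|^2/2}\ge\tfrac12\,2^{-j/4}\sqrt{\psi(y)},$$

so $\psi(y)\le4(4\sqrt2)^je^{-3|y|^2}$. The bound holds for every $Q$, and hence for the adaptive density. Therefore $\mathbb Ee^{|y|^2}\le4\sum_{j\le T}(4\sqrt\pi)^j\le5e^{2T}$. ∎

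*Proof of Theorem 1.* Fix the seed and the advice. It suffices to prove (1) for a deterministic algorithm with $K=0$. The general case follows by replacing $\theta$ with $K+\theta$ and taking a union bound.

**Step 1: geometry of the queries.** Restricted to the $m$ edges, the queries of a run span a space $V\subseteq\mathbb R^m$ of dimension $j\le T$. Write an orthonormal basis of $V$ as the rows of a matrix with columns $v_i\in\mathbb R^j$. Then $\sum_iv_iv_i^\top=I$. Put

$$z_0=\sum_i(w_i-\tfrac12)v_i .$$

Given the edge positions, Gram–Schmidt orthogonalization turns the run into a procedure as in Lemma 7(ii), with $|y|=|z_0|$. Thus

$$|z_0|^2\le2T+\theta \tag{3}$$

except with probability $5e^{-\theta}$.

**Step 2: simulation on a subset of the edges.** For a set $B$ of labels with known positions, run the algorithm as follows.

- If the restriction of a query to $B$ is a linear combination of the restrictions of earlier recorded queries, answer it with the same combination of their answers.
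- Otherwise, subtract a combination of earlier recorded queries and rescale. This yields a query $a_t$ whose restriction $q_t$ to $B$ is a unit vector orthogonal to the earlier ones. Record
$$y_t=\sum_{i=1}^ma_t(e_i)w_i-\frac1{2p}\sum_{i\in B}a_t(e_i),$$
and recover the answer to the original query from the records.

The simulated output $\tilde s$ depends only on $B$, its positions and $y$. Let $\Phi_{B^c}$ denote the contribution to the gain of the edges outside $B$.

Let $B$ contain each label independently with probability $p$, and condition on $B$ and its positions. The other edges form a uniform matching of the remaining half-edges. If we also condition on those edges and their weights, Lemma 7(i) applies to the weights in $B$. For each fixed $y$, Lemma 6 applies to $\tilde s(y)$. By Fubini's theorem,

$$\Pr\big[|y|\le\Lambda,\ \Phi_{B^c}(\tilde s)\ge\tfrac12+u\sigma\big]\le e^{-u^2/2}\sum_{j'\le T}2^{j'/2}\operatorname{vol}_{j'}(\Lambda),$$

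where $\operatorname{vol}_{j'}(\Lambda)$ is the volume of a ball of radius $\Lambda$ in $\mathbb R^{j'}$. Bounding the indicator of the ball by $e^{p^2(\Lambda^2-|y|^2)}$ shows that this probability is at most

$$2\,(\sqrt{2\pi}/p)^T\,e^{p^2\Lambda^2-u^2/2}. \tag{4}$$

Now suppose that $\Sigma_B=\sum_{i\in B}v_iv_i^\top$ is invertible. Then restriction to $B$ is injective on $V$, so every linear relation used by the simulation holds on all edges. The simulation therefore reproduces the true run. Changing basis gives

$$|y|^2=z^\top\Sigma_B^{-1}z,\qquad z=\sum_i\Big(w_i-\frac{1_B(i)}{2p}\Big)v_i .$$

**Step 3: good subsets are not too rare.** Fix an instance. Define the volume-sampling law by multiplying the law of $B$ by $p^{-j}\det\Sigma_B$. For a set $S$ of labels, let $v_S$ be the matrix of the corresponding columns.

By the Cauchy–Binet formula, this is a probability law with the following description. Draw a set $S$ of size $j$ with probability $\det(v_S)^2$, then add each other label independently with probability $p$. Its density with respect to the original law is at most $p^{-T}$, since $\Sigma_B\preceq I$.

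Cauchy–Binet also gives

$$z^\top\operatorname{adj}(\Sigma_B)\,z=\sum_{S\subseteq B,\ |S|=j-1}\det(v_S,z)^2 .$$

Under the original law, condition on $S\subseteq B$, which has probability $p^{j-1}$. Then $\det(v_S,z)$ has mean $\det(v_S,z_0)$ and variance $\frac{1-p}{4p}\sum_{i\notin S}\det(v_S,v_i)^2$. Summing over $S$ yields

$$\mathbb E_{\rm vol}\big[z^\top\Sigma_B^{-1}z\big]\le\frac{|z_0|^2}p+\frac T{4p^2}.$$

For $j=0$ this is trivial. Set $\Lambda^2=2(2T+\theta)/p+T/(2p^2)$. If (3) holds, Markov's inequality gives $|y|\le\Lambda$ with volume-sampling probability at least $1/2$.

Each edge contributes at most $1/2$ in absolute value to the gain $\Phi$ of the true output. Given the initial $j$ labels, $\Phi_{B^c}$ thus has mean at least $(1-p)\Phi-T/2$ and variance at most $pm/4$. Since $\sqrt{pm}\le3\sigma$, Chebyshev's inequality gives

$$\Phi_{B^c}\ge(1-p)\Phi-T/2-3\sigma$$

with probability at least $3/4$.

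Both events hold together with volume-sampling probability at least $1/4$. Under the original law they therefore hold with probability at least $p^T/4$.

**Step 4: combining the estimates.** Take $u^2=2c_pT+2(1+2p)\theta$. Consider an instance that satisfies (3) and violates (1). By Step 3, the event bounded in (4) occurs for this instance with probability at least $p^T/4$.

Since $p^2\Lambda^2=4pT+2p\theta+T/2$, such instances have total probability at most

$$8\exp\!\big(c_pT+2p\theta-u^2/2\big)=8e^{-\theta}.$$

Adding the failure probability of (3) proves (1). Integrating over $\theta$ proves (2). ∎

### C. Proof of the classical guarantee

Fix $\varepsilon$ and $\Delta$. Here $o(1)$ refers to $\delta\to0$, uniformly in the graph and the round, and $O(\cdot)$ may depend on $\varepsilon$ and $\Delta$. The hypotheses imply $R\to\infty$ and $T=o(n)$. We have

$$\eta_r\le\eta_1=o(1),\qquad\sum_r\eta_r^2=O(1),\qquad\sum_r\eta_r\le\sqrt{R/\varepsilon}.$$

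Extend $\Phi$ to real vectors by the same formula. Define

$$h_v(c)=\partial_v\Phi(c)=-\tfrac12\sum_uw_{uv}c_u,\qquad D_v=\tfrac14\sum_uw_{uv}^2,$$

so that $\sum_vD_v=2\sigma_G^2$. Step 4 of the algorithm keeps $\mu$ in $[-1,1]^n$, and the final rounding preserves $\mathbb E\Phi$. It therefore suffices to bound $\mathbb E\Phi(\mu)$.

For a vector $c$ fixed before the strings of a round are drawn, define $X(c)\in\mathbb R^L$ by $X(c)_\ell=\sum_{v\in P}c_vs_v^\ell$. Writing $c_P$ for the restriction of $c$ to $P$,

$$\langle c,\nu\rangle=\eta_r\langle X(c),g\rangle,\qquad\mathbb E|X(c)|^2=L\,\mathbb E|c_P|^2. \tag{5}$$

**Step 1: the entries of $\mu$ have nearly equal magnitude.** We have $|\nu|^2=\eta_r^2\,g^\top Jg$, where $J_{\ell\ell'}=\sum_{v\in P}s_v^\ell s_v^{\ell'}$ and $\mathbb E\|J-kI\|_F\le L\sqrt k$. Together with (5), this gives

$$\mathbb E\sum_r\Big(2|\langle\mu,\nu\rangle|+\big||\nu|^2-k\eta_r^2\big|\Big)=O(\sqrt{nT})=o(n).$$

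So the sum is $o(n)$ with probability $1-o(1)$. Work on this event, and put $\lambda_r=\rho_r/\sqrt{1-\varepsilon}\le\sqrt{1-\varepsilon}$.

As long as no update has been skipped, $|\mu|^2/n=\rho_r^2+o(1)$ at the start of round $r$. Every entry in the pool satisfies $\mu_v^2\le|\mu|^2/(n-k)$, and hence $|\mu_v|\le\lambda_r+o(1)$. By induction, no update is skipped, and this bound holds for all nodes.

Let $f=\mu-\lambda_rx$, so that $|f_v|\le1$. Off the pool, $f_v^2\le\lambda_r^2-\mu_v^2+o(1)$. These terms sum to at most $n(\lambda_r^2-\rho_r^2)+o(n)\le\varepsilon n+o(n)$. The pool contributes at most $\varepsilon n$. Hence

$$\mathbb E|f|^2\le(2\varepsilon+o(1))\,n. \tag{6}$$

**Step 2: a few nodes are nearly independent.** Write $\omega_v=(\mu_v,x_v)$ for the state of a node in a given round. Take distinct nodes $v_1,\dots,v_j$ with $j\le6$, and functions $\varphi_i$ with $|\varphi_i|\le1$. We claim that

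$$\mathbb E\prod_i\varphi_i(\omega_{v_i})=\mathbb E\prod_i\bar\varphi_i+o(1),\qquad\bar\varphi=\frac1{2n}\sum_v\big[\varphi(\omega_v)+\varphi(-\omega_v)\big]. \tag{7}$$

Choose $j$ further distinct nodes $u_i$, and delete all edges at these $2j$ nodes. Every cut value changes by at most $12\Delta w_{\max}$. By the chain rule, the relative entropy between the laws of the two runs is at most $T(12\Delta w_{\max})^2/(2\kappa^2)=o(1)$. By Pinsker's inequality, their total variation distance is $o(1)$.

After the deletion, the law of the run is invariant under permutations and sign changes of the $2j$ nodes. Thus replacing each $\omega_{v_i}$ by $\pm\omega_{u_i}$ changes the original expectation by $o(1)$. Averaging over the signs and the $u_i$ proves (7).

Put $H=|h(x)_P|$. We expand squares and apply (6) and (7). The functions $x_v$ and $f_v$ are odd in $\omega_v$, so their averages vanish. The errors are summable because $\frac14(\sum_u|w_{uv}|)^2\le\Delta D_v$. We obtain

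$$\mathbb EH^2=\big(2\varepsilon(1-\varepsilon)+o(1)\big)\sigma_G^2,\qquad\mathbb EH^4=(\mathbb EH^2)^2+o(\sigma_G^4),$$

$$\mathbb E|h(f)_P|^2\le(4\varepsilon^2+o(1))\sigma_G^2,\qquad\mathbb E\,\tfrac14\!\!\sum_{uv\in E,\ u,v\in P}\!\!w_{uv}^2=(\varepsilon^2+o(1))\sigma_G^2. \tag{8}$$

For $H^4$, we apply (7) to pairs of nodes at distance at least three. Closer pairs contribute $O(w_{\max}^2\sigma_G^2)=o(\sigma_G^4)$.

Hölder's inequality gives $\mathbb EZ\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}$ for $Z\ge0$. Hence $\mathbb EH\ge\big(\sqrt{2\varepsilon(1-\varepsilon)}-o(1)\big)\sigma_G$.

**Step 3: the first-order gain.** Up to a constant vector, $y=X+Y$. Here $X=X(h(x))$, and $Y$ consists of the added noise and the contribution of edges inside the pool. By (8) and $\kappa\le2\varepsilon\sigma_G$,

$$\mathbb E|Y|^2\le L\,(5\varepsilon^2+o(1))\,\sigma_G^2 .$$

The definition of $g$ gives $\langle X,g\rangle\ge|\Pi X|-2|Y|$.

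Given $\mu$, $x$ and $P$, the entries of $X$ are independent and centered, with variance $H^2$ and fourth moment at most $3H^4$. The same Hölder inequality shows that $|X|$ has conditional mean at least $(\sqrt L-1)H$. The component removed by $\Pi$ has conditional mean length at most $H$. Thus $\mathbb E|\Pi X|\ge(\sqrt L-2)\,\mathbb EH$.

Since $h(\mu)=\lambda_rh(x)+h(f)$, Eqs. (5) and (8) yield

$$\mathbb E\langle h(\mu),\nu\rangle\ge\eta_r\sigma_G\sqrt L\,\Big[\rho_r\sqrt{2\varepsilon}\,\big(1-2\sqrt\varepsilon\big)-2\sqrt5\,\varepsilon-2\varepsilon-o(1)\Big].$$

A skip has probability $o(1)$, and $|h(\mu)|^2\le2\Delta\sigma_G^2$. By Cauchy–Schwarz, skipping changes the bracket by $o(1)$. As $2\sqrt2+2\sqrt5+2<10$, the expected first-order gain of round $r$ is at least

$$\eta_r\sigma_G\sqrt L\,\big(\rho_r\sqrt{2\varepsilon}-10\varepsilon\big). \tag{9}$$

**Step 4: the second-order term.** We have $\Phi(\mu+\nu)-\Phi(\mu)=\langle h(\mu),\nu\rangle+\Phi(\nu)$. Condition on $\mu$, $x$ and $P$, which determine whether the update is skipped, and take an edge $uv$ inside the pool.

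Delete the edges at $u$ for this round only. Each cut value changes by at most $2\sqrt{\Delta D_u}$, so the law of the round changes by at most $\sqrt{L\Delta D_u}/\kappa$ in total variation. After the deletion, the spins $s_u^\ell$ are independent of $g$ and of the $s_v^\ell$, so $\nu_u\nu_v$ has mean zero.

Now use $|\nu_u\nu_v|\le\eta_r^2L$ and $|w_{uv}|\le2\sqrt{D_u}$. The conditional mean of $\Phi(\nu)$ is then

$$O\Big(\eta_r^2\sum_uD_u/\kappa\Big)=O(\eta_r^2\sigma_G).$$

Over all rounds these terms sum to $O(\sigma_G)$.

**Step 5: summation.** From $\sqrt r-\sqrt{r-1}\ge1/(2\sqrt r)$ we get $\eta_r\rho_r\ge(1-\varepsilon)^2/\sqrt{2\varepsilon R}$. Summing (9) gives

$$\mathbb E\Phi\ge\sigma_G\sqrt{LR}\,\big[(1-\varepsilon)^2-10\sqrt\varepsilon\big]-O(\sigma_G).$$

Since $LR=T-O(1)$ and $T\to\infty$, this is at least $(1-12\sqrt\varepsilon)\sigma_G\sqrt T$ for small $\delta$. ∎

## VI. Discussion and outlook

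Reference [2] observed that its VQE needs more iterations as the problem grows. Theorem 3 shows that such growth is unavoidable. A constant improvement in approximation ratio over a random cut requires $\Omega(n)$ iterations for every circuit and optimizer. With a mean or fixed-precision cost, this holds for any subexponential number of shots. The loss arises when many evaluations are compressed into one cost value, so a more expressive circuit cannot repair it.

The baselines of Ref. [2] are also far from optimal. For a constant improvement, sampling needs exponentially many evaluations and the greedy algorithm needs $\Omega(n^2)$. Algorithm 1 needs $O(n)$, which is optimal.

The results have three limitations. First, they are statements about large $n$ and do not predict the curves measured at $N\le61$. At those sizes, the at most 1891 cuts of single nodes and pairs already determine the instance, so information is not the bottleneck. Second, circuits built from the instance, such as the quantum approximate optimization algorithm, are not covered. Third, the exact-arithmetic separation in the table uses the value $\gamma=0.1$, whereas the finite-precision bound holds for every cost function.

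The leading constant of the optimal gain lies between 1 and 4. We expect it to be 1, but have not proved this.
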